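\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\ec}{\mathrm{ec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{Cycles modulo $k$ at minimum degree $k/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo, Ma and Zhao proved that, for $k\ge6$, a graph of minimum degree at least $k$ has cycles of all even lengths modulo $k$, unless its end-blocks come from an explicit list. We show that for large $k$ the degree can be lowered to $(1/4+\eps)k$. The conclusion can then fail only if no end-block has an even cycle of length at least $\mathrm{lcm}(2,k)+c$, where $c$ depends only on $\eps$. The constant $1/4$ is best possible, and the length is best possible up to the value of $c$.
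\end{abstract}

\section{Introduction}
\noindent How large must the degrees of a graph be to force a cycle whose length lies in a given residue class? Much of the work on this question has been guided by the following conjecture.

\begin{conjecture}[Dean]
For $k\ge3$, minimum degree at least $k$ forces a cycle of length $0\pmod k$.
\end{conjecture}

Luo, Ma and Zhao~\cite{LMZ} proved this for all $k\ge6$. Their main theorem says that a graph $G$ with $\delta(G)\ge k\ge6$ has cycles of all even lengths modulo $k$, unless every end-block is $K_{k+1}$ or, for odd $k$, a certain bipartite graph with a side of size $k$.

These exceptions fail for a simple reason: their cycles are too short. Let $\ec(G)$ be the length of a longest even cycle in $G$, and put $\lambda_k=\mathrm{lcm}(2,k)$. The even residues modulo $k$ are represented by $4,6,\dots,\lambda_k+2$, whereas each exceptional block has $\ec\le\lambda_k$. We show that shortness remains the only obstruction down to a quarter of the degree.

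\begin{thm}[Main Theorem]\label{main}
For every $\eps>0$ there are $c$ and $k_0$ with the following property. If $k\ge k_0$ and $\delta(G)\ge(1/4+\eps)k$, then at least one of the following holds:
\begin{itemize}
\item[(1)] $G$ has cycles of all even lengths modulo $k$;
\item[(2)] every end-block $B$ of $G$ satisfies $\ec(B)<\lambda_k+c$.
\end{itemize}
\end{thm}

The graphs $K_{k+1}$ for even $k$ and $K_{k,n}$ for odd $k$ show that $\lambda_k$ is the right length. The degree is also optimal, even if we ask for a cycle almost twice as long.

\begin{prop}\label{sharp}
For every $k\ge10$ there is a $2$-connected graph $G$ with $\delta(G)\ge k/4$ and $\ec(G)\ge2\lambda_k-8$ that misses an even residue modulo $k$.
\end{prop}

The subject goes back to a conjecture of Burr and Erd\H os, proved by Bollob\'as~\cite{Bol}. Building on Fan~\cite{Fan} and Liu and Ma~\cite{LiuMa}, Gao, Huo, Liu and Ma~\cite{GHLM} showed that minimum degree $k+1$ forces all even residues. Bai, Grzesik, Li and Prorok~\cite{BGLP} treated $2$-connected graphs of minimum degree $k\ge4$, and of minimum degree $k-1$ when $k$ is even. The average degree needed for a given residue is studied, up to constant factors, in~\cite{SV2,LYZ}.

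We deduce Theorem~\ref{main} from a statement about individual residues.

\begin{thm}\label{single}
For every $\eps>0$ there are $c$ and $k_0$ with the following property. Let $k\ge k_0$, and let $G$ be a $2$-connected graph in which all but at most one vertex have degree at least $(1/4+\eps)k$. Then $G$ has a cycle of length $m\pmod k$ for every even $m$ with $4\le m\le\ec(G)-c$.
\end{thm}

Unlike the theorem of~\cite{LMZ}, our results need $k$ to be large, and they describe the exceptions by their even circumference rather than by a list. We do not determine the best value of $c$.

\medskip
\noindent{\bf Proof Overview and New Tools.}
As in~\cite{Fan,LiuMa,GHLM,LMZ}, we combine paths of many lengths taken from disjoint core subgraphs. Our cores, called \emph{cells}, are small dense subgraphs, each of which supplies about $k/4$ path lengths. In a counterexample no cycle passes through four cells. We then show that a suitable long cycle has \emph{short} ears through distinct cells, attached densely all around it. These ears must fall into a few nested families, and moving along a family changes the length of a cycle too slowly to skip a residue. The main new step is Proposition~\ref{short}, which bounds the length of the ears.

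\medskip
\noindent{\bf Related Results.}
Gould, Haxell and Scott~\cite{GHS} found all even lengths up to $\ec(G)-O(1)$ when $\delta(G)$ is linear in $|G|$. Our use of dense pieces and gradual shortening is in their spirit, but here $|G|$ is unrestricted. The word \emph{adjuster} is borrowed from Liu and Montgomery~\cite{LM}. Lemma~\ref{spot} combines the breadth-first search argument of Verstra\"ete~\cite{Ver} with the lollipop method (see~\cite{DMTT}). Choosing a minimal set with few neighbours, as in Lemma~\ref{small}, is a device of Mader and Thomassen.

\medskip
\noindent{\bf Paper Organization.}
Section~2 contains preliminaries. Section~3 introduces cells, Section~4 deals with shortening cycles, and Section~5 constructs the ears. Section~6 proves Theorems~\ref{single} and~\ref{main} and Proposition~\ref{sharp}.

\section{Preliminaries}
\subsection{Notation}
\noindent Graphs are finite and simple. For a path or cycle, $|\cdot|$ denotes its length. An \emph{arc} is a subpath of a cycle. An \emph{$F$-path} is a nontrivial path that meets the subgraph $F$ exactly in its two ends. Any two internally disjoint $C$-paths of a cycle $C$ lie on a common cycle in their union with $C$. A graph is \emph{$(s,R)$-robust} if deleting any set of at most $s$ vertices leaves a graph of diameter at most $R$. We write KST for the K\H ov\'ari--S\'os--Tur\'an theorem, in the form that a large graph of positive density contains any fixed complete bipartite graph.

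\subsection{Some useful lemmas}
\begin{lem}[\cite{Ver}; see also \cite{SV1}]\label{theta}
Let $H$ be a cycle with a chord, and let $(A,B)$ be a nontrivial partition of $V(H)$. Unless $(A,B)$ is a bipartition of $H$, there are paths from $A$ to $B$ of all positive lengths less than $|V(H)|$.
\end{lem}

\begin{lem}[Lov\'asz {\cite[Exercise 6.67]{Lov}}]\label{lovasz}
Three independent edges of a $3$-connected graph lie on a common cycle, unless their removal disconnects the graph.
\end{lem}

\begin{lem}\label{reroute}
Let $Q$ be an $(s,R)$-robust subgraph, and let $Z$ be a vertex set with $|Z\cap V(Q)|+j(R+3)\le s$. Suppose that $j$ disjoint paths, with prescribed ends and with interiors avoiding $Z$, have minimum total length. Then they contain at most $j(R+1)$ vertices of $Q$.
\end{lem}
\begin{proof}
On each path, delete the part between its first and last vertices in $Q$. Reconnect greedily by disjoint paths in $Q$ of length at most $R$. If the paths had more than $j(R+1)$ vertices in $Q$, this decreases the total length.
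\end{proof}

For the next lemma, consider a graph with linearly ordered vertices. Some vertices are \emph{sinks} and have nonnegative integer weights. Every other vertex has $2n$ designated earlier neighbours, its \emph{lower neighbours}. The \emph{level} $h$ of a sink is its weight. The level of any other vertex is one more than the $n$th smallest level of its lower neighbours. A \emph{descent} is a path that moves to a lower neighbour at each step and ends at a sink. Its \emph{cost} is its length plus the weight of that sink.

\begin{lem}\label{tokens}
\begin{itemize}
\item[(1)] If $|Z|<n$ and $v\notin Z$, then some descent from $v$ avoids $Z$ and has cost at most $h(v)$.
\item[(2)] Take at most $n$ non-sinks, with repetition allowed, of level at least an integer $h_1\ge0$. Suppose that all vertices on descents from them have level at most $h_2$. Then they have descents of cost in $[h_1,h_1+h_2]$ that are disjoint apart from common initial vertices.
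\end{itemize}
\end{lem}
\begin{proof}
A non-sink $v$ has at least $n$ lower neighbours of level at most $h(v)-1$, and at least $n$ of level at least $h(v)-1$. This gives (1). For (2), put a token on each starting vertex. Repeatedly move a token that is latest in the order, among those not at sinks, to an unoccupied lower neighbour. A vacated vertex is never entered again, so the descents are disjoint. Let each token use neighbours of the second kind for its first $h_1$ moves, and of the first kind afterwards.
\end{proof}

\subsection{The set-up}
\noindent To prove Theorem~\ref{single}, we may assume $\eps<1/100$. Put $d=\lceil(1/4+\eps)k\rceil$ and choose constants
\[
1/k\ll1/c\ll1/t\ll\zeta\ll1/R\ll\gamma\ll1/r\ll1/M\ll\sigma\ll\eps,
\]
with $c$ even. From now until the end of Section~6.1, $G$ and $m$ form a counterexample, and $\theta$ is a vertex of minimum degree. Thus no cycle length of $G$ lies in $\X=m+k\mathbb Z$. In particular, $G$ has no $k$ consecutive even cycle lengths. We may assume that $m$ is the least even member of $\X$ with $m\ge4$, so $m\le2k+2$.

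\section{The core subgraphs: cells and clumps}
\subsection{Cells}
\begin{lem}\label{flex}
For all $\beta>0$ and $A\ge1$ there is $r_0$ such that the following holds for large $d$. Every graph with at most $Ad$ vertices and minimum degree at least $D\ge3\beta d$ has a $(d/r_0,r_0)$-robust subgraph $B$ with $\delta(B)\ge D-\beta d$ and the following property. Let $|Z|\le d/r_0$, and let $u,v\in V(B)\setminus Z$ be distinct. Then $B-Z$ has $(u,v)$-paths
\begin{itemize}
\item of all lengths in $[r_0,D-2\beta d]$, if $B$ is non-bipartite;
\item of all lengths in $[r_0,2D-4\beta d]$ of the parity allowed by the bipartition, otherwise.
\end{itemize}
\end{lem}
\begin{proof}
Take $\alpha\ll\beta,1/A$. While there is a cut of at most $8\alpha d$ vertices, delete it and pass to a smallest component. Each step halves the order, so there are at most $\log_2(A/\beta)$ steps. If deleting at most $4\alpha d$ further vertices makes the graph bipartite, delete them too. The resulting graph $B$ has $\delta(B)\ge D-\beta d$. After any $4\alpha d$ vertices are deleted, it is still connected, and hence has diameter at most $q=\lceil3A/\beta\rceil$. If $B$ is non-bipartite, it also remains so.

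Let $|Z|\le\alpha d$ and $s=7q$. In $B-Z-u-v$ choose a $K_{s,s}$ by KST and, if $B$ is non-bipartite, a disjoint odd cycle of length at most $2q+1$. Any two non-adjacent vertices of $B-Z$ are joined by $\Omega(d)$ internally disjoint paths of length at most $q$. By Chernoff's inequality, some set $S$ of at most $\beta d/2$ vertices contains the interiors of $\Omega(d)$ such paths for every pair. Outside all these vertices we greedily find a path of length at least $D-2\beta d$, or twice that if $B$ is bipartite.

Given a target length $\ell$, take a subpath of length $\ell-s$. Use disjoint short paths through $S$ to link, in order, $u$, an arc of the odd cycle (if any), this subpath, the $K_{s,s}$ and $v$. Enter and leave the $K_{s,s}$ on opposite sides. The links and the arc have total length at most $6q$. The choice of the arc corrects the parity, and the route through the $K_{s,s}$ then makes the length exactly $\ell$.
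\end{proof}

\begin{lem}\label{spot}
Every subgraph of $G$ with average degree at least $\sigma d/4$ contains a bipartite graph with at most $3k$ vertices and minimum degree at least $\sigma^3d$.
\end{lem}
\begin{proof}
Pass to a connected bipartite subgraph with at least half the average degree, and take a breadth-first search tree. Two consecutive layers $V_i,V_{i+1}$ contain a subgraph $H$ with $\delta(H)\ge\sigma d/32$. Choose a longest path $v_0v_1\cdots$ in $H$ for which the last neighbour $v_j$ of $v_0$ is as late as possible. If $v_0v_l$ is an edge of $H$, then $v_{l-1}$ starts another longest path, so all its neighbours lie on the cycle $C=v_0\cdots v_jv_0$. Hence $V(C)$ spans at least $\delta(H)^2/2$ edges, and we are done if $|C|\le3k$.

Otherwise, take the minimal subtree of the search tree containing $V(C)\cap V_i$. Let $A$ be the set of these vertices in one branch at its root. By Lemma~\ref{theta}, $C$ and a chord contain paths from $A$ to $V(C)\setminus A$ of lengths $2,4,\dots,2k$. They end in $V_i\setminus A$, so they close up through the root by tree paths of equal length. This gives $k$ consecutive even cycle lengths, a contradiction.
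\end{proof}

\begin{lem}\label{small}
There is $A=A(\sigma)$ such that every $H\subseteq G$ with $\delta(H)\ge(1-\sigma)d$ has a subgraph with at most $Ad$ vertices and minimum degree at least $(1-2\sigma)d$.
\end{lem}
\begin{proof}
Let $n=\lceil40/\sigma^3\rceil$. Choose a minimal nonempty $U\subseteq V(H)$ with at most $6n$ neighbours in $H-U$. No set $Z$ of fewer than $3n$ vertices separates two vertices of $U$ in $H$. Otherwise one of the two corresponding components of $H-Z$ contains at most $3n$ of these neighbours, and its intersection with $U$ contradicts minimality.

Suppose that $H[U]$ contains $n+1$ disjoint graphs as in Lemma~\ref{spot}. Apply Lemma~\ref{flex} to each, with $\beta=\sigma^3/3$, to obtain $S_0,\dots,S_n$. By Menger's theorem there are $3n$ disjoint paths from $S_0$, three ending in each of $S_1,\dots,S_n$. By Lemma~\ref{reroute} we may assume that they meet each $S_i$ in $O(1)$ vertices. Label the sides of each $S_i$ by $0$ and $1$. For each $i\ge1$, keep two of its three paths for which the length plus the labels of the ends has the same parity. Join the kept paths inside $S_0,\dots,S_n$ into one cycle, which is necessarily even. Varying its parts in $S_1,\dots,S_n$ gives $k$ consecutive even lengths, a contradiction.

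Hence there is a set $Y$ of at most $3kn$ vertices such that $H[U]-Y$ contains no graph as in Lemma~\ref{spot}. So $U\setminus Y$ can be ordered with each vertex having fewer than $\sigma d/4$ later neighbours. If $|U\setminus Y|\le6kn/\sigma$, take $H[U]$. Otherwise let $I$ consist of the first $\lceil6kn/\sigma\rceil$ vertices. Then $Y\cup I$ spans at least $(1-3\sigma/2)d|I|\ge(1-2\sigma)d|Y\cup I|$ edges, so it contains the required subgraph.
\end{proof}

A \emph{cell} is a graph $B$ obtained from Lemma~\ref{small} followed by Lemma~\ref{flex} with $\beta=\sigma$. It has \emph{type} $0$ if it is bipartite, and type $1$ otherwise. The \emph{weights} of the two types are $w_0=k/2$ and $w_1=k/4$. A cell of type $\tau$ has at most $rd$ vertices and minimum degree at least $d/2$, and it is $(d/r,r)$-robust. After deleting any $d/r$ vertices, it still has paths of all lengths in $[r,w_\tau+0.9\eps k]$ between any two vertices, subject to parity if $\tau=0$.

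\subsection{Clumps}
\noindent We now partition $G-\theta$. As long as the unassigned vertices contain a cell, choose one. Add to it, one at a time, unassigned vertices having at least $\gamma d$ neighbours in the current set, until there are none. The subgraph induced on the resulting set is a \emph{clump}. From now on, ``cell'' refers only to the chosen cells, so each clump has exactly one.

Let $W$ be the set of vertices left at the end. Each has fewer than $\gamma d$ neighbours in any one clump. By Lemma~\ref{small}, we can order $W$ so that each of its vertices has fewer than $(1-\sigma)d$ later neighbours. Each therefore has at least $\sigma d-1$ \emph{downward neighbours}, meaning neighbours that lie in clumps or are earlier in $W$.

\begin{lem}\label{robust}
Every clump is $(\gamma d/3,R)$-robust. So is every initial segment of it, in order of construction, that contains its cell $B$.
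\end{lem}
\begin{proof}
Use Lemma~\ref{tokens} with $n=\lfloor\gamma d/2\rfloor$, taking the vertices of $B$ as sinks of weight $0$. By part (1), it suffices to show that all levels are less than $h=\lceil100/\gamma\rceil$.

Otherwise, the earliest vertex of level at least $h$ has $n$ lower neighbours of level $h-1$. Take $\lfloor n/3\rfloor$ of them, each three times. Part (2) gives descents of lengths in $[h-1,2h-2]$. Two descents from the same vertex form a $B$-path. If $B$ is bipartite, choose the two so that this path has the parity allowed by the bipartition. Join these $B$-paths in a row by paths in $B$ of length at most $r$. Their total length exceeds $3k$.

For each $i$, close up the first $i$ of them through $B$. This gives all even cycle lengths in $[\ell_i+r,\ell_i+k/4]$, where $\ell_{i+1}-\ell_i\le4h+r$. So there are $k$ consecutive even lengths, a contradiction.
\end{proof}

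\subsection{Marked cycles}
\noindent A path or cycle \emph{passes through} a cell if it contains one of its edges. A \emph{marked cycle} is a cycle with chosen edges in distinct cells, such that it has at most $\gamma d$ vertices in each of these cells. Its \emph{type} is $0$ if all these cells are bipartite, and $1$ otherwise. An integer is \emph{compatible} with a marked cycle $C$ if $C$ has type $1$ or the integer has the parity of $|C|$. Replacing the marked edges by paths in their cells gives the following.

\begin{lem}\label{window}
Let $C$ have two, three or four marked edges, whose cells have total weight $w$. Then every compatible integer in $[|C|+R,|C|+w+\eps k]$ is a cycle length of $G$.
\end{lem}

\begin{cor}\label{four}
\begin{itemize}
\item[(1)] If some cycle passes through three cells, then all cells have the same type.
\item[(2)] No cycle passes through four cells, unless $k$ is even and all cells are bipartite.
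\item[(3)] If $k$ is even, no even cycle of type $0$ has two marked edges.
\end{itemize}
\end{cor}
\begin{proof}
By Lemma~\ref{reroute}, a shortest cycle through given edges of at most four distinct cells is a marked cycle. Three cells that are not all of one type have total weight at least $k$, so by Lemma~\ref{window} they do not lie on a cycle. If three cells lie on a cycle $C$, then any other cell lies on $C$ or on a $C$-path, and hence on a cycle with two of the three. This proves (1). Parts (2) and (3) follow from Lemma~\ref{window}.
\end{proof}

Let $T_0=m$, and let $T_1$ be the least member of $\X$ exceeding $R$. Considering cycles inside a cell, we see that $T_0>k/4$, and that $T_1>k/4$ if a cell of type $1$ exists. Also $T_0\in\{T_1,T_1+k\}$ and $T_\tau\le4w_\tau+R$. If $C$ has type $\tau$ and two marked edges, then Lemma~\ref{window} gives
\begin{equation}\label{gap}
|C|\notin[y-2w_\tau-\eps k,\ y-R]\qquad\text{for every compatible }y\in\X.
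\end{equation}

A cycle $C$ of type $\tau$ with at least two marked edges is \emph{long} if $|C|>y-R$ for some compatible $y\in\X$ with $y\ge T_\tau$. Every such cycle of length greater than $4k$ is long, unless $k$ is even and $\tau=0$. By \eqref{gap},
\begin{equation}\label{half}
\text{if $C$ is even or of type $1$, and $|C|\ge T_\tau/2-\eps k/2$, then $C$ is long.}
\end{equation}

Finally, put
\[
L_\tau=\max\{T_\tau/2-w_\tau-\eps k/4,\ \sigma k\},
\]
and write $L(B)=L_\tau$ for a cell $B$ of type $\tau$. Note that $L_\tau\le w_\tau-\eps k/5$. By \eqref{gap}, an even cycle $C$ with two marked cells, both of type $\tau$, satisfies
\begin{equation}\label{gapL}
|C|\notin[2L_\tau-2\sigma k,\ 4L_\tau+10].
\end{equation}

\section{Tight cycles}
\noindent A cycle $C$ is \emph{sparse} if
\begin{itemize}
\item[(S1)] at most $c$ vertices outside $C$ have more than $\zeta d$ neighbours on $C$;
\item[(S2)] $C$ has at most $\zeta d|C|$ chords;
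\item[(S3)] $C$ has at most $\zeta d$ vertices in each clump.
\end{itemize}
It is \emph{tight} if, in addition, no vertex outside $C$ has more than $\zeta d$ neighbours on $C$.

\begin{lem}\label{shortcut}
Let at most $\zeta d/(20R)$ arcs cover the vertices of a cycle $C$. Suppose that $C$ has at most $\zeta d/2$ vertices in a cell $B$, but more than $\zeta d$ in its clump. Then a subpath of one arc can be replaced by a shorter path of the same parity that passes through $B$ and has length at most $2R+2$.
\end{lem}
\begin{proof}
Take the shortest initial segment of the clump with at least $\zeta d$ vertices on $C$. Some arc contains three of these vertices at mutual distances greater than $4R$. By Lemma~\ref{robust}, we can join them to three distinct neighbours in $B-C$ of one vertex of $B-C$, using disjoint paths of length at most $R$ that otherwise avoid $C$ and that vertex. Two of the three give a replacement of the right parity.
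\end{proof}

\begin{lem}\label{minimal}
Let $y\le4k$, and let $E$ be a set of at most $3t$ edges. Let $C$ be shortest among the cycles containing $E$ whose length exceeds $y$ and has the parity of $y$. If $|C|\ge y+2t$, then $C$ is tight.
\end{lem}
\begin{proof}
Put $a=(|C|-y-2)/2$. Cover $V(C)$ by $N\le5k/t$ disjoint arcs of length at most $a$ that contain no edge of $E$. We cannot shorten $C$ by an even amount in $[2,2a]$ while keeping $E$. So a vertex outside $C$ has at most four neighbours in each arc, and at most $4N$ in all.

Number the vertices along $C$. Classify each chord by the arcs containing its first and second ends, and by the parities of these ends. Two crossing chords $uv,u'v'$ of one class, with $u<u'<v<v'$, would shorten $C$ by $(u'-u)+(v'-v)-2$, which is even and lies in $[2,2a]$. Hence each class forms an outerplanar graph. Consequently any $n$ vertices of $C$ span at most $8Nn$ chords, which gives (S2).

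If $C$ has $n$ vertices in a cell, then counting their degrees in it gives $nd/2\le(16N+2)n+4Nrd$. So $n\le\zeta d/2$, and (S3) follows from Lemma~\ref{shortcut}.
\end{proof}

\begin{lem}\label{tighten}
\begin{itemize}
\item[(1)] For every long cycle $C$ there is a tight long cycle with the same marked cells and with length at most $|C|+3t$.
\item[(2)] $G$ has a sparse even cycle of length greater than $T_0$.
\end{itemize}
\end{lem}
\begin{proof}
An \emph{adjuster} is a Hamilton path of a copy of $K_{t,t}$ in $G$. A cycle containing one can be shortened by each of $2,4,\dots,2t-2$. Suppose that a cycle contains an adjuster, and that its length exceeds some $y\in\X$ of the same parity with $y\le4k$. Take a shortest such cycle that retains the adjuster and the marked edges. It has length at least $y+2t$, since $y$ is not a cycle length. So it is tight by Lemma~\ref{minimal}.

(1) Let $y\ge T_\tau$ be the least compatible member of $\X$. By KST and Lemma~\ref{flex}, we can replace a marked edge by a path in its cell that contains an adjuster and has length at most $3t$. If $C$ has type $1$, use a non-bipartite cell and choose the parity to match $y$. The new cycle is longer than $y$, so the first paragraph applies.

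(2) Let $C$ be a shortest even cycle of length at least $m+c$. By Lemma~\ref{minimal}, we may assume $|C|\le3k$. Split $C$ into arcs of about $\sqrt c$ vertices each. It suffices to show that $C$ is sparse, or that some even cycle of length at least $|C|-5\sqrt c$ contains an adjuster.

Suppose that more than $c$ outside vertices each have more than $\zeta^2d$ neighbours on $C$. By averaging and KST, $t$ of them are joined to $t+1$ vertices of one arc, all in positions of the same parity. Replace the part of the arc spanned by the latter vertices by an alternating path on all $2t+1$ vertices.

Suppose next that $C$ has more than $\zeta^2d|C|$ chords. In the same way we find a $K_{t+1,t+1}$ whose sides lie in two different arcs, each side in positions of one parity. Let $u<u'$ and $v<v'$ be the extreme vertices of the two sides. Delete the subpaths from $u$ to $u'$ and from $v$ to $v'$. Add the edge $u'v'$ and an adjuster from $u$ to $v$ on the other $2t$ vertices.

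In the remaining case (S1) and (S2) hold. Counting degrees as before shows that $C$ has at most $\zeta d/2$ vertices in each cell. If (S3) fails, apply Lemma~\ref{shortcut}, and then insert an adjuster in the cell as in (1).
\end{proof}

\section{Ears}
\subsection{The construction}
\noindent Let $C$ be a sparse cycle with $|C|\ge k/5$ and with at most three marked edges. Let $Y$ be the set of exceptional vertices in (S1). We grow a $2$-connected graph $\Theta$ with marked edges in distinct cells, starting from a graph $\Theta_0$. Usually $\Theta_0=C$. When $C$ is tight we also allow $\Theta_0=C\cup D$, where $D$ is a shortest $C$-path through two unmarked cells and $|D|\le4k$. In that case we mark an edge of $D$ in each of the two cells.

A clump or cell is \emph{used} if the cell has a marked edge, and \emph{fresh} otherwise. The \emph{frame} $F$ is the union of $\Theta$ and the used clumps; it is $2$-connected. An \emph{ear} is an $F$-path with a specified edge in $B-F$, for some fresh cell $B$.

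Split $V(C)$ into $M$ intervals of sizes as equal as possible, called \emph{blocks}. A vertex of $C$ is \emph{eligible} if no earlier ear started in its block, and it is not $\theta$, not in a used clump, and not an end of $D$ or of an earlier ear. Repeat the following step $M$ times.
\begin{quote}
Among the ears $P$ starting at eligible vertices, choose one that minimizes $|P|-L(B)$. Call its initial vertex a \emph{seed}, and mark its specified edge. If its other end is not in $\Theta$, prolong it within the used clump containing that end, by at most $R$ edges, until it meets $\Theta$ at an end of that clump's marked edge. Add the resulting path to $\Theta$.
\end{quote}

\begin{lem}\label{ears}
At every stage the following hold, and so the construction can be completed.
\begin{itemize}
\item[(1)] $\Theta$ has at most $2\zeta d$ vertices in each clump.
\item[(2)] Every vertex of $W$ outside $F\cup Y$ has at least $\sigma d/2$ downward neighbours outside $F\cup Y\cup\{\theta\}$.
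\item[(3)] Every block without a seed has an eligible vertex with a neighbour outside $F\cup Y\cup\{\theta\}$, and an ear starts at that vertex.
\end{itemize}
\end{lem}
\begin{proof}
By Lemma~\ref{reroute}, $D$ and each added path have at most $3(R+1)$ vertices in any clump. This gives (1), and the prolongations exist by Lemma~\ref{robust}. By minimality, a vertex outside $F$ has at most nine neighbours on $D$ and at most six on each ear. There are at most $M+5$ used clumps, so (2) follows.

An eligible vertex has at most two neighbours in the interior of each earlier ear, since otherwise we could shorten that ear by changing one of its ends. At most $8\zeta|C|$ vertices of $C$ are on more than $d/4$ chords. At most $16\zeta k$ have more than $d/4$ neighbours in the interior of $D$. So the block has an eligible vertex $p$ of neither kind. Whether $p$ lies in $W$ or in a fresh clump, it has a neighbour outside $F\cup Y\cup\{\theta\}$.

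By (2), we can follow downward neighbours from there to a fresh clump $Q$. Since $Q-F$ is connected, it lies in a component of $G-F$ adjacent to $p$. The $2$-connectivity of $G$ now gives an ear from $p$ through the cell of $Q$.
\end{proof}

By (1), every cycle in $\Theta$ is a marked cycle with respect to the marked edges it contains.

\begin{lem}\label{exists}
No cycle passes through four cells, and $G$ has a long cycle.
\end{lem}
\begin{proof}
Apply the construction to the even cycle $C$ of Lemma~\ref{tighten}(2), with no marked edges. Each added path ends on $C$ or in the interior of an earlier one. So these paths form trees whose leaves lie on $C$.

Suppose that a tree contains five seeds. Colour each by the parity of its depth in the tree plus its position on $C$, and take three of one colour. The tree path between two seeds contains the marked edge of the later ear. After the unmarked edges are contracted, the three seeds are therefore distinct vertices of a tree, so two of them are separated by at least two marked edges. Their tree path and the longer arc between them form an even cycle, which is long by \eqref{half}. By Corollary~\ref{four}, both assertions follow.

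We may thus assume that there are at least $M/4$ trees. Their first ears are internally disjoint $C$-paths. Call such a path \emph{even} or \emph{odd} according to the parity of the cycles it forms with $C$. Two of the same parity lie on an even cycle. So by Corollary~\ref{four}, no cycle passes through four cells.

A tree with at least two ears contains a $C$-path through two cells, so there is at most one such tree. Hence there are at least $M-3$ first ears. At least half of them have the same parity, and we keep only these. If two of them cross, then they lie on two even cycles that together cover $C$, and one of these is long by \eqref{half}.

If no two cross, choose a minimal arc cut off by one of the paths. Then choose a minimal arc, edge-disjoint from the first, that is cut off by another. Neither arc has a seed of a kept path in its interior. Replacing both arcs by their paths gives an even cycle of length at least $(1/2-\sigma)|C|$, which is long by \eqref{half}.
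\end{proof}

\subsection{Short ears}
\begin{prop}\label{short}
Consider a stage of the construction at which $C$ is tight and no $F$-path passes through two fresh cells. If $p\in V(C)$ has a neighbour outside $F\cup\{\theta\}$, then some ear from $p$, through a cell $B$, has length at most $L(B)$.
\end{prop}
\begin{proof}
Let $U$ be the component of $G-F$ containing this neighbour. Form $H$ from $G[U\cup\{p\}]$ by adding a vertex $v$ adjacent to every vertex of $U$ that has a neighbour in $F-p$. Then $H+pv$ is $2$-connected. If $\theta\in U$ has degree two in $H$, replace it by an edge counted with length two, or just delete it if its neighbours are adjacent.

In this proof, cells and clumps are fresh ones with their vertices in $F$ removed. No $(p,v)$-path in $H$ passes through two cells. Moreover, a cycle of $H$ that passes through two cells and avoids $p$ or $v$ gives a cycle of the same length in $G$, since the only alternative is an $F$-path through two cells.

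A \emph{piece} $J$ with \emph{terminals} $a,b$ consists of a component of $H-\{a,b\}$ containing neither $p$ nor $v$, called its \emph{interior}, together with $a$, $b$ and the edges from the interior to them. In particular $H$ is a piece. By Lemmas~\ref{robust} and~\ref{ears}(2), every piece contains a cell. Every $(a,b)$-path in $J$ extends to a $(p,v)$-path, so it passes through at most one cell. Let
\[
\mu(J)=\min\{|P|-L(B):\ P\text{ is an $(a,b)$-path in $J$ through a cell }B\}.
\]
By Lemma~\ref{reroute}, a path attaining $\mu(J)$ has $O(1)$ vertices in each clump. So \eqref{gapL} applies to the cycles built from such paths below.

We must show that $\mu(H)\le0$. Suppose not, and take a piece $J_0$ with $\mu(J_0)>0$ and with minimal interior.

We use Tutte's decomposition along $2$-cuts~\cite{Tut}. For each piece $J$ there is a \emph{torso} $\Gamma$, which contains $ab$ and is either a cycle or $3$-connected. The graph $J+ab$ is obtained from $\Gamma$ by replacing certain \emph{virtual} edges $xy\ne ab$ by one or more pieces with terminals $x,y$, possibly retaining $xy$. These pieces are the \emph{children} of $J$. By robustness, a clump meeting the interior of $J$ lies either in $\Gamma$ or in one child. Regard the virtual edges and the cells in $\Gamma$ as \emph{objects}. No cycle of $\Gamma$ through $ab$ passes through two objects.

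\medskip
\noindent{\bf Claim.} If $J\subseteq J_0$ is a piece with $\mu(J)\ge-\sigma k/2$, then its torso has at most $13$ vertices and contains no cell.

\smallskip
Every interior vertex has degree at least three in $H$. So if $\Gamma$ is a cycle, every interior vertex on it meets the unique virtual edge, and $\Gamma$ has at most four vertices. Assume that $\Gamma$ is $3$-connected. Then
\begin{itemize}
\item[$(*)$] a path $xyz$ and an edge not incident with $y$ lie on a common cycle of $\Gamma$,
\end{itemize}
because $\Gamma-y+xz$ is $2$-connected.

Suppose that $\Gamma$ contains a cell $B$. Its edges lie in no edge cut of size three. So by Lemma~\ref{lovasz} and $(*)$, there is no other object. By Lemma~\ref{ears}(2), an interior vertex in $W$ would lead to a second clump in $J$. Hence the interior lies in the clump of $B$ together with $\theta$. Then $\mu(J)\le O(1)-L(B)<-\sigma k/2$, a contradiction.

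So $\Gamma$ contains no cell. Each vertex of $\Gamma-\{a,b,\theta\}$ that is on no virtual edge therefore lies in $W$, and has all its $H$-neighbours in $\Gamma$.

Suppose that no virtual edge meets $\{a,b\}$. By $(*)$, the virtual edges form a matching. By Lemma~\ref{lovasz}, any two of them form an edge cut with $ab$. There are at most two of them, as otherwise the symmetric difference of two such cuts is a cut of size two. From any further vertex of $\Gamma-\{a,b,\theta\}$, we could follow downward neighbours forever while avoiding $a,b,\theta$ and the ends of the virtual edges. Hence $\Gamma$ has at most seven vertices.

We may now assume that some virtual edge meets $b$. By $(*)$, they all do. Declare their other ends, except $\theta$, to be sinks. For each sink $y$, choose a child with terminals $y,b$ and a path attaining its value of $\mu$. Give $y$ the type $\tau$ of that path's cell, and let its weight be the length of the path. This weight is at most $L_\tau$, by the choice of $J_0$. Process the remaining vertices of $\Gamma-\{a,b,\theta\}$ in the order of $W$. Give each one six downward neighbours of a common type as its lower neighbours, and give it that type. Define levels as in Lemma~\ref{tokens}, with $n=3$.

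Suppose that a non-sink of type $\tau$ has level at least $L_\tau-\sigma k$, and let $y$ be the earliest one. All vertices on descents from $y$ have level at most $L_\tau+1$. Lemma~\ref{tokens}(2) gives three internally disjoint $(y,b)$-paths through distinct cells of type $\tau$, with lengths in $[L_\tau-\sigma k,2L_\tau+2]$. Two of them form an even cycle avoiding $a$, contrary to \eqref{gapL}. So every non-sink of type $\tau$ has level less than $L_\tau-\sigma k$.

If $\Gamma$ has more than $13$ vertices, take a tree on $11$ vertices in $\Gamma-\{a,b\}$ containing a neighbour of $a$. Let $y\ne\theta$ be a vertex of this tree, of type $\tau$. A path from $a$ to $y$ and a descent from $y$ show that $h(y)\ge L_\tau+\mu(J)-13\ge L_\tau-\sigma k$. So $y$ is a sink. Take three such sinks of the same type. The chosen paths of two of them, together with a path in the tree, form an even cycle that contradicts \eqref{gapL}. This proves the Claim.

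\medskip
A piece $J$ as in the Claim has a child. Every child $J'$ satisfies $\mu(J')\ge\mu(J)-14$, because its virtual edge lies on a cycle with $ab$ that has no other virtual edge. Start with a child $J_1$ of $J_0$, with terminals $a_1,b_1$; it contains at most one of $p,v$. Repeatedly replace a current piece by its torso and children, until there are at least five current pieces. At most twelve replacements are needed. Otherwise one of the at least twelve new vertices is neither $\theta$ nor a terminal of a current piece, and so has bounded degree in $H$. This is impossible by Lemma~\ref{ears}.

We obtain a multigraph on at most $134$ vertices, with one virtual edge for each current piece. Each current piece has $-200\le\mu\le0$. Choose three whose optimal paths pass through cells of the same type $\tau$. No $(a_1,b_1)$-path contains two virtual edges. Hence the virtual edges lie in one block of the multigraph, and no cycle contains three of them. So the three chosen edges lie on the three branches of a theta graph with no other virtual edge. Substitute the optimal paths. Two of the branches then form an even cycle of length $2L_\tau+O(1)$, contrary to \eqref{gapL}.
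\end{proof}

\begin{lem}\label{spokes}
Let $C$ be a tight long cycle. Suppose that it has three marked edges, or that a shortest $C$-path through two unmarked cells, if there is one, has length at most $4k$. Then the construction produces $M$ internally disjoint $C$-paths, with one seed in each block. They have marked edges in distinct new cells, and the path marked in $B$ has length at most $L(B)+R$.
\end{lem}
\begin{proof}
If no $C$-path passes through two unmarked cells, put $\Theta_0=C$. By Lemma~\ref{exists}, this is so when $C$ has three marked edges. Otherwise put $\Theta_0=C\cup D$. By Lemma~\ref{exists} again, this is a theta graph whose branches have one, one and two marked edges. Any two of its vertices are joined in it by a path with at least two marked edges.

So in either case, no $\Theta_0$-path passes through two cells that are unmarked in $\Theta_0$. Every $F$-path extends within $F$ to a $\Theta_0$-path. Thus Proposition~\ref{short} applies at each step, and gives the bound on the lengths.

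An added path cannot end in the interior of an earlier one, since that would give a $\Theta_0$-path through two new cells. Nor can it end in the interior of $D$. Indeed, its ends would then be joined in $\Theta_0$ by a path with at least three marked edges, giving a cycle through four cells.
\end{proof}

We call these $M$ paths \emph{spokes}.

\section{Proofs of the main results}
\subsection{Proof of Theorem~\ref{single}}
\noindent Let $j\in\{2,3\}$ be the largest number of marked edges on a long cycle. By Lemmas~\ref{exists} and~\ref{tighten}, we may take a shortest tight long cycle $C$ with $j$ marked edges. If $k$ is even, then $C$ has type $1$.

Lemma~\ref{spokes} applies to $C$. Indeed, suppose that $j=2$ and that a shortest $C$-path through two unmarked cells is longer than $4k$. Then it lies on a cycle with three marked edges, which is long by Corollary~\ref{four}(1). This contradicts the choice of $j$.

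\medskip
\noindent{\bf Claim 1.} $|C|\le1000k$.

\smallskip
Otherwise some seed is at distance at least $|C|/10$ along $C$ from every marked edge. Its spoke cuts off an arc with at most one marked edge. Replace this arc by the spoke. If $j=2$ and both arcs contain a marked edge, retain one in a non-bipartite cell when possible. The new cycle has length greater than $4k$ and is long. By the choice of $j$, the deleted arc contains a marked edge, so it has length at least $|C|/10$. Lemma~\ref{tighten}(1) now gives a shorter tight long cycle with $j$ marked edges, a contradiction.

\medskip
Call an arc \emph{empty} if there is no seed in its interior. By Claim~1, an empty arc has length at most $\sigma k/10$.

Fix two marked edges $e_1,e_2$ of $C$, and forget the third if there is one. Let $P$ and $P'$ be the two paths of $C-e_1-e_2$, directed from $e_1$ to $e_2$. We identify the vertices of each with their positions. A spoke with one end on each path is a \emph{rung}, and any other spoke is an \emph{arch}. We also count $e_1$ and $e_2$ as rungs.

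We repeatedly use that no cycle passes through four cells. Two crossing rungs would lie on a cycle with $e_1$ and $e_2$, so the rungs are linearly ordered from $e_1$ to $e_2$. Two arches also lie on such a cycle unless their spans are nested. So we may assume that all arches have their ends on $P$ and are nested.

If there are arches, let $A$ and $A'$ be the outermost and innermost, with spans $[a,b]\supseteq[a',b']$. Call a rung \emph{left}, \emph{inner} or \emph{right} according as its end $p$ on $P$ satisfies $p\le a$, $a<p<b$ or $p\ge b$. An inner rung is \emph{central} if $a'<p<b'$.

\medskip
\noindent{\bf Claim 2.} All inner rungs have the same end $z$ on $P'$, and their ends on $P$ lie in $[a',b']$.

\smallskip
Suppose that two inner rungs have ends $p,q$ and $p',q'$, with $p\le p'$ and $q<q'$. Go from $a$ through $e_1$ to $q$, then to $p$, $p'$ and $q'$, then through $e_2$ to $b$, and return along $A$. This cycle passes through five cells. Next suppose, by symmetry, that an inner rung has its end $p$ in $(a,a')$. Go from $a$ through $e_1$ to $z$, then to $p$ and $a'$, along $A'$ to $b'$, on to $b$, and return along $A$. This cycle passes through four cells. The claim follows.

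\medskip
A \emph{chain} is one of the following ordered families. If there is no arch, it is the family of all rungs. Otherwise it is the family of left rungs, right rungs, central rungs, or arches. Every seed is an end of a spoke. So by Claim~2, two consecutive members of a chain form a cycle with two empty arcs, which may be trivial.

Suppose that a cycle is changed by replacing one member of a chain with the next and adjusting these two arcs. We call this a \emph{step}. A step changes the length by at most $\max L_\tau+\sigma k<k/2$, where the maximum is over the types in the chain. Hence a step cannot jump over an interval in \eqref{gap}.

Suppose first that there is no arch, and that some rung $S$ has a cell of type $1$. Then $S$ forms, with $e_1$ or $e_2$, a cycle of length at least $|C|/2$. This cycle has type $1$, so its length exceeds $T_1-R$ by \eqref{half}. Move the other rung towards $S$ step by step. By \eqref{gap}, the length stays above $T_1-R$. But $L_1\le T_1/4$ and $L_0\le T_1/2$, so the final length is at most $3T_1/4+\sigma k$, a contradiction.

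An arch lies on a cycle with $e_1$ and $e_2$. So by Corollary~\ref{four}(1), we may now assume that all rungs and arches have cells of a single type $\tau$. Write $T,w,L$ for $T_\tau,w_\tau,L_\tau$. If $\tau=0$, then $k$ is odd.

\medskip
\noindent{\bf Claim 3.} We have $2L=T-2w-\eps k/2$. If $\tau=0$, then steps preserve parity.

\smallskip
All but at most three spokes belong to chains, so some chain has three consecutive members. Two of them form an even cycle of length at most $2L+\sigma k<T-R$. By \eqref{gap}, this forces $T-2w-\eps k>0$, which gives the value of $L$. If $\tau=0$, the cycle formed by two consecutive members therefore has length at most $T-k-R$. It cannot be odd, by \eqref{gap} with the odd integer $y=T-k$. The claim follows.

\medskip
Consequently, steps applied to a long cycle through two rungs keep it long. If there is no arch, start from $C$ and move $e_1$ towards $e_2$. We reach a cycle of length at most $2L+\sigma k<T-R$, a contradiction.

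So there are arches. Move $e_1$ to the last left rung, and then move $e_2$ to the first right rung. The resulting long cycle consists of these two rungs, $P[a,b]$, and at most four empty arcs. Here we use that, by Claim~2, only $z$ can be a seed strictly between their ends on $P'$. By Claim~3,
\begin{equation}\label{wide}
b-a\ \ge\ T-2L-\sigma k\ =\ 2w+\eps k/2-\sigma k.
\end{equation}

We contradict \eqref{wide} using the following observation.
\begin{itemize}
\item[$(\dagger)$] If cycles with three marked edges are obtained from one another by steps, then their lengths differ by less than $w$.
\end{itemize}
Otherwise Lemma~\ref{window} and Claim~3 give all compatible lengths in an interval of length at least $4w$, and one of these lies in $\X$.

For an arch $S$ whose span has length $\alpha(S)$, the cycle through $e_1$, $e_2$ and $S$ has length $|C|-\alpha(S)+|S|$. If the central rungs have at most one end on $P$ in total, then $b'-a'\le\sigma k/5$. Comparing the cycles for $A$ and $A'$, we get $b-a<w+L+\sigma k<2w$ from $(\dagger)$. This contradicts \eqref{wide}.

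Otherwise let $p_1<p_2$ be the ends on $P$ of the first and last central rungs. Then $b'-a'\le p_2-p_1+\sigma k/5$. A central rung $Z$ with end $p$ on $P$ lies on a cycle with $A'$ and $e_1$, and on another with $A'$ and $e_2$. Up to additive terms independent of $Z$, their lengths are $|Z|-p$ and $|Z|+p$. Between the first and last central rungs, one of these quantities changes by at least $p_2-p_1$. So $p_2-p_1<w$ by $(\dagger)$.

Similarly, each arch $S$ lies on a cycle with the first and last central rungs. Its length is $|S|+\alpha(S)$ plus a term independent of $S$. Between $A$ and $A'$, one of $|S|+\alpha(S)$ and $|S|-\alpha(S)$ changes by at least $(b-a)-(b'-a')$. So this difference is also less than $w$. Altogether $b-a<2w+\sigma k$, which contradicts \eqref{wide}. This proves Theorem~\ref{single}. \qed

\subsection{The completion}
\begin{proof}[\bf Proof of Theorem~\ref{main}]
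Every end-block $B$ of $G$ is $2$-connected, and all but at most one of its vertices have the same degree in $B$ as in $G$. Let $c$ be given by Theorem~\ref{single}. If $\ec(B)\ge\lambda_k+2+c$, then $B$ has a cycle of length $m\pmod k$ for each $m=4,6,\dots,\lambda_k+2$. So the theorem holds with $c+2$ in place of $c$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{sharp}]
Take a rooted tree in which every non-leaf has $q+1$ children and every leaf has depth $h$, together with a new vertex $z$. Connect each leaf to $z$ through its own copy of a graph specified below. Arrange four copies of the result in a ring, identifying the vertex $z$ of each with the root of the next. The resulting graph $G$ is $2$-connected. Every cycle either lies in one of the four copies or crosses each of them from the root to $z$.

For even $k$, let $q=\lfloor(k-2)/4\rfloor$ and $h=q$. Use $K_q$, joined completely to the leaf and to $z$. Cycles within one copy have length at most $4q+2$. The other cycles have lengths in $[4q+8,8q+4]$, and the upper bound is attained. Since $k\ge4q+2$, no cycle has length $4q+4\pmod k$.

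For odd $k$, let $q=\lfloor(k-1)/4\rfloor$ and $h=2q$. Use $K_{q,q}$, with one side joined to the leaf and the other to $z$. Now $G$ is bipartite. Cycles within one copy have length at most $8q+2$. The other cycles have lengths in $[8q+12,16q+4]$, and the upper bound is attained. Since $2k\ge8q+2$, no cycle has length $8q+4\pmod k$.

In both cases $\delta(G)\ge q+1\ge k/4$ and $\ec(G)\ge2\lambda_k-8$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGLP} Y. Bai, A. Grzesik, B. Li and M. Prorok, Cycle lengths in graphs of given minimum degree, \emph{J. Combin. Theory Ser. B} 180 (2026), 111--150.
\bibitem{Bol} B. Bollob\'as, Cycles modulo $k$, \emph{Bull. London Math. Soc.} 9 (1977), 97--98.
\bibitem{DMTT} Z. Dvo\v r\'ak, B. Martins, S. Thomass\'e and N. Trotignon, Lollipops, dense cycles and chords, arXiv:2502.04726.
\bibitem{Fan} G. Fan, Distribution of cycle lengths in graphs, \emph{J. Combin. Theory Ser. B} 84 (2002), 187--202.
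\bibitem{GHLM} J. Gao, Q. Huo, C.-H. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, \emph{Int. Math. Res. Not.} 2022, 7615--7653.
\bibitem{GHS} R. Gould, P. Haxell and A. Scott, A note on cycle lengths in graphs, \emph{Graphs Combin.} 18 (2002), 491--498.
\bibitem{LiuMa} C.-H. Liu and J. Ma, Cycle lengths and minimum degree of graphs, \emph{J. Combin. Theory Ser. B} 128 (2018), 66--95.
\bibitem{LM} H. Liu and R. Montgomery, A solution to Erd\H os and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.
\bibitem{LYZ} Z. Liu, C. Yu and Q. Zeng, Forbidden cycle lengths in graphs: average degree, chromatic number and Tur\'an numbers, arXiv:2612.43706.
\bibitem{Lov} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.
\bibitem{LMZ} Y. Luo, J. Ma and Z. Zhao, Dean's conjecture and cycles modulo $k$, arXiv:2601.13552.
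\bibitem{SV1} B. Sudakov and J. Verstra\"ete, Cycle lengths in sparse graphs, \emph{Combinatorica} 28 (2008), 357--372.
\bibitem{SV2} B. Sudakov and J. Verstra\"ete, The extremal function for cycles of length $\ell$ mod $k$, \emph{Electron. J. Combin.} 24 (2017), P1.7.
\bibitem{Tut} W. T. Tutte, \emph{Connectivity in Graphs}, University of Toronto Press, 1966.
\bibitem{Ver} J. Verstra\"ete, On arithmetic progressions of cycle lengths in graphs, \emph{Combin. Probab. Comput.} 9 (2000), 369--373.
\end{thebibliography}
\end{document}
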